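\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}{Remark}[section]

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\qi}{q_{\mathrm{ind}}}
\newcommand{\qr}{q_{\mathrm{rk}}}
\newcommand{\eps}{\varepsilon}

\title[Boundary Strata and the Testing of Matroids]{Boundary Strata of Permutohedral Space and the\\ Query Complexity of Testing Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $2^{\Omega(n)}$ queries are needed to test whether a family of subsets of an $n$-element set is the family of independent sets of a matroid, or is $n^{-C}$-far from every such family, where $C$ is an absolute constant. The tester may be adaptive and have two-sided error. The same bound holds for matroid rank functions and for gross substitutes valuations. For rank functions and every fixed distance $\eps\in(0,1)$, we show that the query complexity lies between $2^{n^{c}}$ and $2^{O(n^{3/4}\log n)}$, for an absolute constant $c>0$. Thus neither independence oracles nor rank oracles can be tested with $\mathrm{poly}(n,1/\eps)$ queries, which answers two questions of Seshadhri-Vondr\'ak.

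The method is to write independent codewords on exponentially many minors, all subject to constraints which are recorded on two further minors. These minors correspond to boundary strata of permutohedral space. Direct sums then amplify the distance.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A matroid on $n$ elements is usually handed to an algorithm as an oracle, which reports either the rank of a subset or whether the subset is independent. One would like to be able to check that such an oracle does describe a matroid. An exact check is hopeless, since a single wrong value can sit anywhere; this is also the source of the classical oracle lower bounds of \cite{JK82}. Property testing asks for less. A function on the subsets of an $n$-element set is \emph{$\eps$-far} from a class of functions if it differs from each member on more than $\eps 2^n$ subsets. An \emph{$\eps$-tester} for the class is a randomized algorithm which makes adaptive queries to a function, accepts members with probability at least $2/3$, and rejects $\eps$-far functions with probability at least $2/3$. We let
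\[
\qi(n,\eps)\qquad\text{and}\qquad \qr(n,\eps)
\]
denote the least number of queries of an $\eps$-tester for independence oracles, respectively rank functions, of matroids.

The corresponding question for submodular functions goes back to \cite{PRR03}. Seshadhri-Vondr\'ak \cite{SV14} gave a tester for submodularity with $(1/\eps)^{O(\sqrt n\log n)}$ queries, and closed their paper by asking whether matroid rank functions and matroid independence oracles can be tested efficiently. Recently Palit-Yoshida \cite{PY26} showed that testing submodularity requires $2^{\Omega(\sqrt n)}$ queries, which is the closest earlier result to ours. Submodularity does have efficient testers if the range is a fixed finite set of integers \cite{RY13}, or if Hamming distance is replaced by $\ell_p$ distance \cite{BB17}. For the two questions about matroids, we know of no earlier superpolynomial lower bound.

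The goal of this paper is to answer both questions. Our main result, Theorem \ref{thm:main}, is that for an absolute constant $C$,
\[
\qi(n,n^{-C})=2^{\Theta(n)}\qquad\text{and}\qquad \qr(n,n^{-C})=2^{\Theta(n)}.
\]
At this distance, submodularity can be tested with $2^{O(\sqrt n\log^2n)}$ queries by \cite{SV14}. Thus matroids are much harder to test than submodular functions, and the bound cannot be obtained from inputs which are far from submodular. The same holds for gross substitutes valuations, see Corollary \ref{cor:gs}. For rank functions the difficulty persists at every fixed distance $\eps\in(0,1)$; in Theorem \ref{thm:fixed} we show that
\[
2^{n^c}\leq \qr(n,\eps)\leq 2^{O(n^{3/4}\log n)}.
\]

Our construction can be phrased in the language of Norledge \cite{Nor22}, who showed that the toric variety of the permutohedron is a bimonoid, and that restriction, contraction and direct sum of set functions are what this structure induces on line bundles. (For matroids the combinatorial bimonoid is older, see \cite{Sch94}, \cite{AA23}.) We study a set function through its minors, which in this language are the factors of its pullbacks to boundary strata. Split the ground set as $S\sqcup T$. As $p$ ranges over subsets of $T$ of a fixed size, the compositions
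\[
(p,\,S,\,T\setminus p)
\]
index exponentially many disjoint strata, each carrying a matroid on $S$. We shall see that there is much freedom in prescribing these matroids separately. On the other hand, all of them lie between the two matroids on $S$ which are carried by the divisors $(S,T)$ and $(T,S)$. We store a system of constraints on the two divisors, and a proposed solution on each stratum. A constraint cannot be removed for one stratum without being removed for all of them. Therefore, if each stratum violates just one constraint, chosen at random, the violations are both hard to find and expensive to repair.

To carry this out we borrow three ideas. First, the constraints are those satisfied by Crapo's linear subclasses of hyperplanes \cite{Cra65}, and we express addition in $\bF_2$ by three-point lines as in Dowling geometries \cite{Dow73}. Encodings of linear equations by Horn clauses appear in property testing in \cite{BY13}. Second, hiding a single violated parity check of a random sparse code is due to Ben-Sasson, Harsha and Raskhodnikova \cite{BHR05}, and our distance argument is a version, with erased checks, of the unique neighbor argument of \cite{SS96}. Third, we lay the code out in the cube by Bene\v{s} routing \cite{Ben65}.

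The paper is in two parts. Part \ref{part1} collects what we need about matroids (Section \ref{sec:matroids}), codes (Section \ref{sec:codes}) and networks (Section \ref{sec:networks}). In Part \ref{part2}, we construct the hard inputs in Section \ref{sec:function}, prove the exponential lower bound in Section \ref{sec:strata}, and treat fixed distances in Section \ref{sec:products}. The proofs are written in terms of set functions, and require no algebraic geometry.

\subsection*{Future Work}

For independence oracles we rule out testers which are polynomial in $n$ and $1/\eps$, but we do not decide whether $\qi(n,\eps)$ is polynomial in $n$ for each fixed $\eps$. Our lower bound is superpolynomial once $\eps$ is below a certain negative power of $\log n$, see Remark \ref{rem:padding}. We have made no attempt to optimize $C$ and $c$, and it would be interesting to know the true exponent of $n$ in $\log \qr(n,\eps)$.

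\part{Matroids, Codes and Networks}\label{part1}

\section{Matroids}\label{sec:matroids}

\subsection{The Bimonoid of Boolean Functions}

Following \cite{AA23}, \cite{Nor22}, a \emph{Boolean function} on a finite set $I$ is a function $z:2^I\to\bZ$ with $z(\emptyset)=0$. For $I=S\sqcup T$, the multiplication of Boolean functions $z_1$ on $S$ and $z_2$ on $T$ is
\[
(z_1|z_2)(A):=z_1(A\cap S)+z_2(A\cap T).
\]
For a composition $F=(S_1,\dots,S_d)$ of $I$, the comultiplication $\Delta_F(z)$ is the tuple whose $i$th entry is the Boolean function on $S_i$ given by
\[
A\mapsto z(S_1\cup\dots\cup S_{i-1}\cup A)-z(S_1\cup\dots\cup S_{i-1}).
\]
By \cite{Nor22}, Boolean functions index line bundles on permutohedral space in such a way that multiplication is pullback along the map which forgets points, and $\Delta_F$ is pullback to the boundary stratum indexed by $F$.

We identify a \emph{matroid} with its rank function, that is, a submodular Boolean function whose marginals $z(A+a)-z(A)$ all lie in $\{0,1\}$. Here $A+a$ and $A-a$ denote adding and removing an element. Matroids are closed under both operations. We refer to \cite{Oxl11} for circuits and closure. For any Boolean function $z$, we say $A$ is \emph{$z$-independent} if $z(A)=|A|$, and \emph{$z$-dependent} otherwise. The \emph{independence oracle} of $z$ is the indicator function of the $z$-independent sets. The \emph{distance} between two sets is the size of their symmetric difference.

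\subsection{Matroids From Labeled Sets}

Let $\cZ$ be a family of subsets $Z\subseteq I$ with nonnegative integer labels $\rho(Z)$, containing $\emptyset$ with label $0$. We have the Boolean function
\begin{equation}\label{eq:min}
z(A):=\min_{Z\in\cZ}\big(\rho(Z)+|A\setminus Z|\big).
\end{equation}
Its marginals lie in $\{0,1\}$, and $A$ is $z$-independent if and only if $|A\cap Z|\leq\rho(Z)$ for all $Z\in\cZ$. The following criterion is standard, compare \cite{BdM08}.

\begin{lem}\label{lem:min}
If $z(Z\cup Z')+z(Z\cap Z')\leq\rho(Z)+\rho(Z')$ for all $Z,Z'\in\cZ$, then $z$ is a matroid.
\end{lem}
\begin{proof}
Let $Z$ and $Z'$ attain the minimum for $A$ and $A'$. We have $z(B)\leq z(B')+|B\setminus B'|$ for all sets $B,B'$, and so
\[
z(A\cup A')+z(A\cap A')\leq \rho(Z)+\rho(Z')+|(A\cup A')\setminus(Z\cup Z')|+|(A\cap A')\setminus(Z\cap Z')|.
\]
Element by element, the last two terms sum to at most $|A\setminus Z|+|A'\setminus Z'|$.
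\end{proof}

Note the hypothesis is automatic for nested pairs $Z\subseteq Z'$.

\section{Codes}\label{sec:codes}

\subsection{A Random Code}

Let $\ell$ be a large integer, let $D\in\{\ell,\ell+1\}$ be odd, and put
\[
N:=2^\ell,\qquad M:=N/128,\qquad s_0:=\lfloor 2^{-30}M/D\rfloor .
\]
We consider bipartite multigraphs between $N$ \emph{variables} and $M$ \emph{checks}. Their edges are called \emph{slots}, and each variable has $D$ slots. Let $H\in\bF_2^{M\times N}$ be the matrix which counts slots modulo $2$. For a set of variables $U$, let $\partial U$ be the set of checks which share a slot with $U$.

\begin{lem}\label{lem:code}
For all large $\ell$, there is such a multigraph for which
\begin{enumerate}
\item each check has at least $3$ and at most $256D$ slots,
\item $|\partial U|\geq0.9D|U|$ whenever $|U|\leq s_0$,
\item for each $\lambda\in\bF_2^M$, the weight of $H^{\mathsf T}\lambda$ is at least the weight of $\lambda$.
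\end{enumerate}
\end{lem}
\begin{proof}
Send each slot to an independent uniformly random check. The number of slots at a check is binomial with mean $128D$, so (1) fails with probability at most $2Me^{-16D}=o(1)$.

For (2), expose the $Ds$ slots of a set of $s\leq s_0$ variables one at a time. Each repeats an earlier check with probability at most $Ds/M\leq2^{-30}$, so there are more than $0.1Ds$ repeats with probability at most $2^{Ds}2^{-3Ds}$. There are at most $N^s\leq2^{Ds}$ such sets, and $\sum_{s\geq1}2^{-Ds}=o(1)$.

For (3), let $\lambda$ have weight $t\geq1$. The coordinates of $H^{\mathsf T}\lambda$ are independent, and since $D$ is odd, each equals $1$ with probability
\[
\tfrac12\big(1-(1-2t/M)^D\big)\geq0.4\min(tD/M,1).
\]
The expected weight is thus at least $51\min(tD,M)\geq2t$. By the Chernoff bound, the weight is less than $t$ with probability at most $e^{-6\min(tD,M)}$. The sum over $\lambda$ is at most $\sum_{t\geq1}(Me^{-6D})^t+2^Me^{-6M}=o(1)$.
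\end{proof}

From now on we fix such a multigraph.

\subsection{Erased Checks}

\begin{lem}\label{lem:erase}
Let $B$ be a set of at most $s_0$ checks. There is a set of checks $B^*\supseteq B$ with $|B^*|\leq3s_0$ and the following property. Suppose $j\notin B^*$, and $U$ is a set of variables such that $j\in\partial U$ and no check outside $B+j$ shares exactly one slot with $U$. Then $|U|>s_0$.
\end{lem}
\begin{proof}
Start with $V=\emptyset$. While some variable outside $V$ has at least $D/2$ slots at checks of $B\cup\partial V$, add it to $V$. Throughout, we have $|B\cup\partial V|\leq|B|+D|V|/2$. As long as $|V|\leq s_0$, Lemma \ref{lem:code}(2) then gives $D|V|\leq2.5|B|$, so $|V|$ never reaches $s_0$. Let $B^*:=B\cup\partial V$ at the end of the process. Then $|B^*|\leq2.25|B|$.

Suppose $|U|\leq s_0$. The set $U':=U\setminus V$ is nonempty because $j\notin\partial V$. By Lemma \ref{lem:code}(2), at least $0.8D|U'|$ checks share exactly one slot with $U'$. Fewer than $D|U'|/2$ of them lie in $B^*$, since the process has stopped. As $0.3D\geq2$, one of them lies outside $B^*+j$. This check is not in $\partial V$, so it shares exactly one slot with $U$, a contradiction.
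\end{proof}

\subsection{Hidden Checks}

By Lemma \ref{lem:code}(3), $H$ is surjective. For a finite set $\Lambda$, we define two distributions on families $(x_\alpha)_{\alpha\in\Lambda}$ of vectors in $\bF_2^N$, in both cases independently for each $\alpha$. Under $\mathsf{Yes}$, the vector $x_\alpha$ is uniform subject to $Hx_\alpha=0$. Under $\mathsf{No}$, we pick a uniform check $j_\alpha$, and $x_\alpha$ is uniform subject to $Hx_\alpha$ being the unit vector at $j_\alpha$.

\begin{lem}\label{lem:hide}
If an algorithm reads at most $q$ coordinates of the family, then its acceptance probabilities under $\mathsf{Yes}$ and $\mathsf{No}$ differ by at most $2q/M$.
\end{lem}
\begin{proof}
For a set of variables $Q$, let $L_Q$ be the space of all $\lambda$ such that $H^{\mathsf T}\lambda$ is supported in $Q$. Say a check is \emph{exposed} by $Q$ if it lies in the support of some member of $L_Q$. Members of $L_Q$ have weight at most $|Q|$, and their average weight is half the number of exposed checks. So at most $2|Q|$ checks are exposed. If $j$ is not exposed, then the unit vector at $j$ is orthogonal to $L_Q$, and therefore equals $Hx$ for some $x$ which vanishes on $Q$. Hence, given $j_\alpha=j$, the restriction of $x_\alpha$ to $Q$ has the same law as under $\mathsf{Yes}$.

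We may assume that $2q<M$ and that the algorithm is a decision tree. Fix a leaf, and let $Q_\alpha$ be the set of coordinates of $x_\alpha$ read on the way to it. Then
\[
\Pr_{\mathsf{No}}[\text{leaf}]\geq\Pr_{\mathsf{Yes}}[\text{leaf}]\prod_\alpha\big(1-2|Q_\alpha|/M\big)\geq(1-2q/M)\Pr_{\mathsf{Yes}}[\text{leaf}].
\]
So the two laws of the leaf have total variation distance at most $2q/M$.
\end{proof}

\section{Networks}\label{sec:networks}

\subsection{Closed Markings}

A \emph{network} is a finite simple graph with a set of pairwise disjoint edges, called \emph{pins}. A \emph{cell} $\sigma$ is a vertex or an edge, regarded as a set of $|\sigma|\in\{1,2\}$ vertices. A \emph{marking} is a set of cells $\cA$. It is \emph{closed at} a vertex $u$ if
\begin{enumerate}
\item[(C1)] any pin which contains $u$ is in $\cA$,
\item[(C2)] if $u\in\cA$, then every edge at $u$ is in $\cA$,
\item[(C3)] if two distinct edges at $u$ are in $\cA$, then $u\in\cA$.
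\end{enumerate}
It is \emph{closed} if it is closed at every vertex.

\subsection{The Network of the Code}

We now define a network $\Gamma$, together with a \emph{position} $y(u)\in\{0,1\}^\ell$ for each vertex $u$. Identify the variables with the points of $\{0,1\}^\ell$, and the checks with $M$ of these points. Bene\v{s}' theorem \cite{Ben65} says that for each permutation $\pi$ of $\{0,1\}^\ell$ there are permutations $\mathrm{id}=\pi_0,\pi_1,\dots,\pi_{2\ell}=\pi$ such that $\pi_t(y)$ and $\pi_{t+1}(y)$ always differ in at most one coordinate. By K\H{o}nig's edge coloring theorem the slots split into $256D$ matchings, and each matching extends to a permutation. This gives each slot a walk of $2\ell+1$ points from its variable to its check.

For each slot and each $b\in\bF_2$, take a path whose vertices are positioned along this walk, with each point of the walk listed twice. The last vertex is the \emph{$b$-terminal} of the slot. For each variable $v$ and $b\in\bF_2$, join the first vertices of the $D$ corresponding paths by a path. The resulting tree is a \emph{rail}, and we choose one of these first vertices as its \emph{root} $u_{v,b}$.

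Let $j$ be a check, with slots $1,\dots,d$ belonging to variables $v_1,\dots,v_d$. Let $\mathtt t_i=(\mathtt t_i^0,\mathtt t_i^1)$ be the pair of terminals of slot $i$. Put $\mathtt s_1:=\mathtt t_1$ and $\mathtt s_{d-1}:=\mathtt t_d$, and let $\mathtt s_2,\dots,\mathtt s_{d-2}$ be pairs of new \emph{sum vertices}. For $2\leq i\leq d-1$ and $b,b'\in\bF_2$, add a \emph{gate}, which is a new vertex adjacent to
\[
\mathtt s_{i-1}^{b},\qquad \mathtt t_i^{b'},\qquad \mathtt s_i^{b+b'}.
\]
The sum vertices and gates have position $j$. Finally, to each rail vertex and sum vertex attach a pin, whose other end is a new leaf at the same position. By construction,
\begin{enumerate}
\item[(N1)] degrees are at most $5$, and each position holds $O(\ell^2)$ vertices,
\item[(N2)] the positions of adjacent vertices differ in at most one coordinate, and each vertex has at most one neighbor at a position other than its own.
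\end{enumerate}
The \emph{region} of a check consists of its gates, its sum vertices, and the vertices of both rails of each of its variables. Each vertex lies in at most $D$ regions.

Given $x\in\bF_2^N$, we define a marking $\cA(x)$. Mark the vertices of the rail rooted at $u_{v,x_v}$ for each $v$. In each check, mark the sum vertices $\mathtt s_i^{b}$ with $b=x_{v_1}+\dots+x_{v_i}$, $2\leq i\leq d-2$, and then the gates whose three neighbors are marked. Lastly mark all pins, and all edges with a marked end. Whether a given cell is marked depends on at most $256D$ coordinates of $x$.

\begin{lem}\label{lem:closed}
If $Hx=0$, then $\cA(x)$ is closed.
\end{lem}
\begin{proof}
We have (C1) and (C2) by definition. An unmarked rail vertex or sum vertex has no marked neighbor, so its only marked edge is its pin. Since $Hx=0$, the superscripts of the marked vertices in $\mathtt s_{i-1},\mathtt t_i,\mathtt s_i$ sum to zero. Two distinct triples with sum zero agree in exactly one place, so an unmarked gate has exactly one marked edge. Leaves have only one edge. This proves (C3).
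\end{proof}

\begin{lem}\label{lem:spread}
Let $\cB$ be a marking which is closed at every vertex of the region of a check, and let $i$ be a slot of this check. Suppose that for each slot $i'\neq i$ we have $b_{i'}\in\bF_2$ with $u_{v_{i'},b_{i'}}\in\cB$. Then $u_{v_i,b}\in\cB$, where $b=\sum_{i'\neq i}b_{i'}$.
\end{lem}
\begin{proof}
Within the region, (C1)--(C3) show that a rail vertex or sum vertex with a marked neighbor is marked, and that a gate with two marked neighbors is marked. So a mark spreads through a whole rail, and marks on two neighbors of a gate spread to the third. Apply this along the gates from both ends of the check towards slot $i$.
\end{proof}

\part{Testing Matroids}\label{part2}

Throughout this part $n$ is large, and implicit constants are absolute unless we say otherwise.

\section{The Boolean Function of a Family of Words}\label{sec:function}

Let $I=S\sqcup T$ have $n$ elements, where $S$ has $m:=80\lfloor n/160\rfloor$ elements. Put
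\[
r:=m/2,\qquad k:=\lfloor|T|/2\rfloor,\qquad R:=r+k-1,\qquad \ell:=\lfloor2^{-81}m/80\rfloor .
\]
We use the code and the network $\Gamma$ for this value of $\ell$. In particular, $M=2^{\Omega(n)}$.

\subsection{Realizing the Network by Subsets}

We first pack copies of $\Gamma$ near the middle of the Boolean lattice of $S$, with inverse polynomial density. For a set $\Omega$, let $\Omega\times\Gamma$ be the disjoint union of copies of $\Gamma$ indexed by $\Omega$.

\begin{prop}\label{prop:embed}
There is a set $\Omega$ with $|\Omega|N\geq2^m/n^{O(1)}$, and an $(r-2)$-element set $X_u\subset S$ for each vertex $u$ of $\Omega\times\Gamma$, such that the sets $X_\sigma:=\bigcup_{u\in\sigma}X_u$ satisfy
\begin{enumerate}
\item[(X1)] $r<|X_e|\leq r+118$ for each edge $e$,
\item[(X2)] $X_\sigma\cap X_\tau=X_{\sigma\cap\tau}$ if the cells $\sigma,\tau$ intersect,
\item[(X3)] $|X_\sigma\cap X_\tau|\leq r-5$ if the cells $\sigma,\tau$ are disjoint.
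\end{enumerate}
\end{prop}
\begin{proof}
Divide $S$ into an ordered list of blocks of size $80$, and divide each block into two halves of size $40$. Given $W\subseteq S$, say a block is \emph{split} if its intersection with $W$ is one of its halves, and \emph{empty} if it is disjoint from $W$. Consider the sets $W$ of size $r-82$ which have at least $\ell$ split blocks and at least $\ell$ empty blocks. By the Chernoff bound, the conditions on blocks exclude an exponentially small fraction of all subsets of $S$, so there are at least $2^m/m$ such sets. Exchanging halves in any of the first $\ell$ split blocks partitions these sets into \emph{orbits}. Each orbit has the form $\{W(y):y\in\{0,1\}^\ell\}$, where $y_i$ records the half used in the $i$th split block.

Encode a subset of $S$ by the word which lists its intersections with the blocks, with each of the first $\ell$ split blocks (or all of them, if there are fewer) replaced by a star. Orbits correspond to distinct words, and adding or removing an element changes at most two letters. Therefore each orbit comes within distance $700$ of only $n^{O(1)}$ others. Choose greedily a set of orbits $\Omega$ at pairwise distance greater than $700$, with $|\Omega|N\geq2^m/n^{O(1)}$.

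Fix an orbit in $\Omega$. We give each vertex $u$ of the corresponding copy of $\Gamma$ a \emph{tag}, which is an $80$-element subset of the union of the empty blocks. We require the tags of distinct vertices to be disjoint if the vertices are within distance $2$ in $\Gamma$, and to share at most $8$ elements if their positions differ in at most $5$ coordinates. The tags can be chosen one at a time. Indeed, the empty blocks contain at least $80\ell$ elements, so by (N1) a random tag violates a requirement with probability $O(\ell^{-1})+O(\ell^7\cdot\ell^{-9})<1$. Let $X_u$ be the union of $W(y(u))$ and the tag of $u$.

We have (X1) since $|X_e|\in\{r+78,r+118\}$. For (X2), the only case to check is that of two edges $uu'$ and $uu''$. The three tags are pairwise disjoint, and by (N2) one of $u',u''$ has the same position as $u$, so the intersection is $X_u$.

For (X3), first let $\sigma$ and $\tau$ be in the same copy. Let $o$ be the number of coordinates in which every position of $\sigma$ differs from every position of $\tau$. Each of $X_\sigma,X_\tau$ contains both halves of at most one of the first $\ell$ split blocks. Hence, apart from tags, they share at most $r-82+40(1-o)$ elements. If $o\geq4$, tags add at most $160$, for a total of at most $r-42$. If $o\leq3$, each position of $\sigma$ differs from each position of $\tau$ in at most $5$ coordinates, so tags add at most $32$, for a total of at most $r-10$.

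Now let $\sigma$ and $\tau$ be in different copies. Then $X_\sigma$ and $X_\tau$ are obtained by adding at most $200$ elements each to sets $W,W'$ of different orbits, and $|W\cap W'|\leq r-82-350$. So they share at most $r-32$ elements.
\end{proof}

In particular, $X_\sigma$ determines $\sigma$. We also choose greedily a family $\cP$ of $k$-element subsets of $T$ with
\[
|\cP|\geq2^{|T|}/n^{O(1)}\qquad\text{and}\qquad |p\cap p'|\leq k-3\quad\text{for distinct }p,p'\in\cP.
\]

\subsection{Gluing Over the Strata}

Let $\mathbf x=(x_{\omega,p})$ be a family of vectors in $\bF_2^N$ indexed by $\Lambda:=\Omega\times\cP$. For $p\in\cP$, let $\cA_p$ be the marking of $\Omega\times\Gamma$ which equals $\cA(x_{\omega,p})$ on the copy $\omega$. We let $z=z_{\mathbf x}$ be the Boolean function \eqref{eq:min} of the following labeled sets:
\[
\begin{array}{c|c|l}
Z&\rho(Z)&\\ \hline
\emptyset&0&\\
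I&R&\\
S&r&\\
T&k+2&\\
X_e&r-1&e\text{ an edge}\\
X_e\cup T&R-1&e\text{ a pin}\\
X_\sigma\cup p&R-3+|\sigma|&p\in\cP,\ \sigma\in\cA_p.
\end{array}
\]
We call the sets in the last two rows \emph{mixed}. A mixed set has the form $X_\sigma\cup Y$ with label $R-3+|\sigma|$. Only the last row depends on $\mathbf x$.

\begin{prop}\label{prop:yes}
If $Hx_{\omega,p}=0$ for all $(\omega,p)$, then $z_{\mathbf x}$ is a matroid.
\end{prop}
\begin{proof}
Each $\cA_p$ is closed by Lemma \ref{lem:closed}. We check the hypothesis of Lemma \ref{lem:min} for pairs which are not nested, using $z\leq R$ and $z(X_\sigma)\leq r-3+|\sigma|$. There are six kinds of pair. Each sum below is a bound for the union plus a bound for the intersection.
\begin{enumerate}
\item For $X_e$ and $X_{e'}$, we have $r+(r-2)$.
\item For $T$ and either $S$ or $X_e$, we have $R+0$, and the labels sum to at least $R+2$.
\item For $S$ and $X_\sigma\cup Y$, we have $R+(r-3+|\sigma|)$.
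\item For $T$ and $X_\sigma\cup p$, we have $R+k$, and the labels sum to at least $R+k$.
\item For $X_e$ and $X_\sigma\cup Y$, the labels sum to $R+r-4+|\sigma|$. If $\sigma$ is an edge, then $\sigma\neq e$ and we have $R+(r-2)$. If $\sigma$ is a vertex outside $e$, we have $R+(r-5)$. If $\sigma$ is an end of $e$, then $Y=p\in\cP$ and $e\in\cA_p$ by (C2), so we have $(R-1)+(r-2)$.
\item For $X_\sigma\cup Y$ and $X_\tau\cup Y'$, we bound the union by $R$, and must bound the intersection by $R-6+|\sigma|+|\tau|$.

Suppose $\sigma$ and $\tau$ are disjoint. If both are edges, then (X3) and the label of $T$ give the bound $(r-5)+(k+2)=R-2$. Otherwise $|Y\cap Y'|\leq k$, and we get $R-4$.

Suppose $\sigma$ and $\tau$ intersect. If $Y,Y'$ are distinct members of $\cP$, we get $(r-3+|\sigma\cap\tau|)+(k-3)=R-5+|\sigma\cap\tau|$, which suffices. Otherwise we may assume $Y\subseteq Y'$. Since pins are pairwise disjoint and the pair is not nested, $Y=p\in\cP$, and $\sigma,\tau$ are distinct edges with a common end $u$. Both edges lie in $\cA_p$, so $u\in\cA_p$ by (C3). The intersection is $X_u\cup p$, which has label $R-2$.\qedhere
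\end{enumerate}
\end{proof}

\subsection{Some Values}

The following holds for every family $\mathbf x$. Given an edge $e$ at a vertex $u$, we let $a_e$ denote any element of $X_e\setminus X_u$.

\begin{lem}\label{lem:values}
Let $e\neq e'$ be edges at a vertex $u$, and let $p\in\cP$.
\begin{enumerate}
\item For $X\subseteq S$ and $Y\subseteq T$ with $|Y|\leq k-1$, we have $z(X\cup Y)=z(X)+|Y|$. Moreover $X$ is $z$-independent if and only if $|X|<r$, or $|X|=r$ and $X$ is contained in no $X_f$ with $f$ an edge. In particular, at least $2^n/5$ sets are $z$-independent.
\item The set $X_u+a_e+a_{e'}$ is $z$-independent.
\item For $a\in X_u$, the $R$-element set $(X_u-a+a_e+a_{e'})\cup p$ is $z$-independent.
\item The set $X_u\cup p$ is $z$-dependent if and only if $u\in\cA_p$.
\item For each $A\subseteq I$, the value $z_{\mathbf x}(A)$ is determined by $n^{O(1)}$ coordinates of $\mathbf x$, whose locations depend only on $A$.
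\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $z_0(X)$ be the least of $|X|$, $r$, and the numbers $r-1+|X\setminus X_f|$. The sets $\emptyset$, $S$ and $X_f$ together contribute $z_0(X)+|Y|$ to the minimum \eqref{eq:min}. Each other labeled set contributes at least $z_0(X)+k-1$. For the last claim, the sets with $|X|<r$ and $|Y|<k$ make up a fraction $1/4-o(1)$.

(2) and (3). Let $X:=X_u-a+a_e+a_{e'}$. If $X\subseteq X_f$, then $|X_u\cap X_f|\geq r-3$, so $u\in f$ by (X3). Then (X2) forces both $f=e$ and $f=e'$, which is absurd. Together with (1), this proves (2). Also $X$ contains no $X_{u'}$, since we would have $u'\neq u$ and $|X_u\cap X_{u'}|\geq r-4$. Therefore $X\cup p$ meets a mixed set in at most $R-1$ elements if its cell is an edge, and in at most $R-2$ elements if its cell is a vertex. The other labeled sets impose no condition, as $|X|=r-1$ and $|p|=k$.

(4) The set $X_u\cup p$ has $R-1$ elements, of which $r-2$ lie in $S$. It can exceed the label of $Z$ only if $Z$ is a mixed set with label $R-2$ which contains it, and then $Z=X_u\cup p$.

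(5) The presence of $Z=X_\sigma\cup p$ affects $z(A)$ only if $\rho(Z)+|A\setminus Z|<\min(R,|A|)$. Then $|A\setminus Z|\leq1$ and $|A\cap Z|\geq R-1$, so $Z$ is within distance $121$ of $A$ by (X1). This leaves $n^{O(1)}$ pairs $(\sigma,p)$, each depending on at most $256D$ coordinates.
\end{proof}

\section{Restriction to Boundary Strata}\label{sec:strata}

We now compare $z=z_{\mathbf x}$ with an arbitrary matroid $g$ on $I$. Say a set $A$ is \emph{shallow} if $A$, or $A-a$ for some $a\in A$, is $z$-independent. Say $A$ is \emph{wrong} if it is shallow, and is independent for exactly one of $z$ and $g$. Let $\eta2^n$ be the number of wrong sets.

\subsection{The Two Divisors}

A vertex $u$ of $\Omega\times\Gamma$ is \emph{clean} if there is a $(k-1)$-element set $Y\subset T$ such that no wrong set is within distance $4$ of $X_u\cup Y$. Counting pairs $(u,Y)$, the number of vertices which are not clean is at most
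\begin{equation}\label{eq:unclean}
(n+1)^4\eta2^n\Big/\binom{|T|}{k-1}\leq n^6\eta2^m.
\end{equation}
Near a clean vertex, we can recover exact information about the pullbacks of $g$ to the divisors $(S,T)$ and $(T,S)$. It is important that no $p$ appears in the next statement.

\begin{lem}\label{lem:clean}
Let $u$ be clean, and let $e$ be an edge at $u$. In the matroid $g$,
\begin{enumerate}
\item $X_u+a_e$ spans $X_e$,
\item $X_e\cup X_{e'}$ spans $S$, for each edge $e'\neq e$ at $u$,
\item $g(X_e\cup T)=R-1$ if $e$ is a pin.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Y$ witness that $u$ is clean. Suppose $X_u\subseteq B\subset S$ and $a\in S\setminus B$, where $B$ is $z$-independent and $B+a$ is $z$-dependent. We claim that $B$ spans $a$ in $g$. Note $|B|\leq r$. By Lemma \ref{lem:values}(1), the sets
\[
B\cup Y,\qquad (B+a)\cup Y,\qquad (B+a)\cup(Y-b)\quad\text{for }b\in Y
\]
are shallow, and only the first is $z$-independent. They are within distance $4$ of $X_u\cup Y$, so only the first is $g$-independent. Thus $(B+a)\cup Y$ contains a unique circuit of $g$, and this circuit contains $a$ and avoids every $b\in Y$. The claim follows.

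Taking $B=X_u+a_e$ and $a\in X_e$ gives (1). Taking $B=X_u+a_e+a_{e'}$ and any $a\in S$ gives (2), by Lemma \ref{lem:values}(2). For (3), the set $(X_u+a_e)\cup Y$ has $R-1$ elements and is $z$-independent. Adding any further element of $T$ makes it $z$-dependent, because of the label of $X_e\cup T$. The same then holds for $g$, so this set spans $T$, and it spans $X_e$ by (1).
\end{proof}

\subsection{The Marking of a Stratum}

For $p\in\cP$, the pullback of $g$ to the stratum $(p,S,T\setminus p)$ determines a marking of $\Omega\times\Gamma$,
\[
\cB_p:=\big\{\sigma\ \big|\ g(X_\sigma\cup p)\leq R-3+|\sigma|\big\}.
\]
For a root $u$, say the pair $(u,p)$ is \emph{faithful} if no wrong set is within distance $3$ of $X_u\cup p$. At most $(n+1)^3\eta2^n$ pairs are not faithful.

\begin{lem}\label{lem:stratum}
If $(u,p)$ is faithful, then $\cB_p$ and $\cA_p$ agree at $u$, and $\cB_p$ is closed at every clean vertex.
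\end{lem}
\begin{proof}
We have $u\in\cB_p$ if and only if $X_u\cup p$ is $g$-dependent. This set is shallow, as we see by removing an element of $p$. So the first claim follows from Lemma \ref{lem:values}(4). Since a root has at least two edges, Lemma \ref{lem:values}(3) gives
\[
g(S\cup p)\geq R.
\]
Let $w$ be a clean vertex. We have (C1) at $w$ by Lemma \ref{lem:clean}(3). If $w\in\cB_p$ and $e$ is an edge at $w$, then $g(X_e\cup p)\leq g(X_w\cup p)+1\leq R-1$ by Lemma \ref{lem:clean}(1), which is (C2). If $e,e'\in\cB_p$ are distinct edges at $w$, then submodularity, (X2) and Lemma \ref{lem:clean}(2) give
\[
g(X_w\cup p)\leq g(X_e\cup p)+g(X_{e'}\cup p)-g(S\cup p)\leq R-2,
\]
which is (C3).
\end{proof}

Now let $\mathbf x$ be drawn from $\mathsf{No}$, so that $x_{\omega,p}$ violates exactly the check $j_{\omega,p}$. Say $\mathbf x$ is \emph{balanced} if for each $\omega$ and each check $j$, we have $j_{\omega,p}=j$ for at most $2|\cP|/M$ of the $p$. By the Chernoff bound, this fails with probability at most $|\Omega|M\exp(-|\cP|/3M)$, which is $o(1)$ because $|\cP|/M\geq2^{n/3}$.

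\begin{prop}\label{prop:far}
There is an absolute constant $C_0\geq 2$ such that if $\mathbf x$ is balanced, then every matroid $g$ has more than $n^{-C_0}2^n$ wrong sets.
\end{prop}
\begin{proof}
We have $|\Omega|s_0\geq2^m/n^{O(1)}$, so we may assume that $Dn^6\eta2^m\leq|\Omega|s_0/2$. For $\omega\in\Omega$, let $B_\omega$ be the set of checks whose region in the copy $\omega$ contains a vertex which is not clean. By \eqref{eq:unclean}, at least half of the $\omega$ have $|B_\omega|\leq s_0$. Fix such an $\omega$, and let $B_\omega^*$ be given by Lemma \ref{lem:erase}. This set does not depend on $p$. Since $\mathbf x$ is balanced, at most $6s_0|\cP|/M\leq|\cP|/2$ of the $p$ have $j_{\omega,p}\in B_\omega^*$. Fix one of the other $p$, and abbreviate $x=x_{\omega,p}$ and $j=j_{\omega,p}$.

We claim that $(u,p)$ fails to be faithful for more than $s_0$ roots $u$ of the copy $\omega$. Suppose not. Then some pair $(u,p)$ is faithful, so $\cB_p$ is closed at every clean vertex, and Lemma \ref{lem:spread} applies to every check outside $B_\omega$. Call $u_{v,x_v}$ the \emph{true} root of $v$, and the other root \emph{false}. Let $U$ be the set of variables whose true root is not in $\cB_p$, or whose false root is in $\cB_p$. By Lemma \ref{lem:stratum}, $|U|\leq s_0$.

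We have $j\in\partial U$. Otherwise, apply Lemma \ref{lem:spread} to the true roots of all slots of $j$ but one. Since $x$ violates $j$, the false root of the remaining variable is in $\cB_p$, although this variable is not in $U$.

Next, suppose a check outside $B_\omega+j$ shares exactly one slot with $U$, belonging to the variable $v$. This check is satisfied by $x$, so Lemma \ref{lem:spread} puts the true root of $v$ in $\cB_p$. As $v\in U$, its false root must be in $\cB_p$ too. Now pick a second slot of the check, and apply Lemma \ref{lem:spread} to the false root of $v$ and the true roots of all remaining slots. This puts the false root of the variable of the second slot in $\cB_p$, although that variable is not in $U$. So there is no such check.

Lemma \ref{lem:erase} now gives $|U|>s_0$, and this contradiction proves the claim. Summing over $\omega$ and $p$, we obtain
\[
(n+1)^3\eta2^n\geq|\Omega|\,|\cP|\,s_0/4\geq2^n/n^{O(1)}.\qedhere
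\]
\end{proof}

\subsection{The Exponential Lower Bound}

Fix an integer $C\geq C_0+2$.

\begin{thm}\label{thm:main}
There is an absolute constant $c_0>0$ such that for all large $n$,
\[
\qi(n,n^{-C})\geq2^{c_0n}\qquad\text{and}\qquad \qr(n,n^{-C})\geq2^{c_0n}.
\]
More precisely, under $\mathsf{Yes}$ the function $z_{\mathbf x}$ is a matroid; under $\mathsf{No}$, with probability $1-o(1)$ its independence oracle is $n^{-C}$-far from that of every matroid; and the acceptance probabilities under $\mathsf{Yes}$ and $\mathsf{No}$ of any algorithm making at most $2^{c_0n}$ queries to $z_{\mathbf x}$ differ by $o(1)$.
\end{thm}
\begin{proof}
The first two of the three assertions are Proposition \ref{prop:yes} and Proposition \ref{prop:far}. By Lemma \ref{lem:values}(5) and Lemma \ref{lem:hide}, the acceptance probabilities of an algorithm with $q$ queries differ by at most $qn^{O(1)}/M$. Since $M=2^{\Omega(n)}$, this gives the third.

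The value of an independence oracle at $A$ is determined by the value of the Boolean function at $A$. So independence queries can be simulated by queries to $z_{\mathbf x}$, and if the independence oracle of $z_{\mathbf x}$ is far from those of matroids, then $z_{\mathbf x}$ is far from rank functions. A tester of either kind would therefore have acceptance probabilities which differ by at least $1/3-o(1)$.
\end{proof}

\begin{remark}\label{rem:padding}
The $z_{\mathbf x}$-independent sets always form a simplicial complex, so the bound holds even if the input is promised to be one. We may also build $z_{\mathbf x}$ on $n'\leq n$ of the elements, and let the independence oracle ignore the rest. This preserves the distance $n'^{-C}$. Indeed, after fixing the ignored coordinates, the independence oracle of a matroid is either that of a minor or identically zero, and the latter is far by Lemma \ref{lem:values}(1). Hence
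\[
\qi(n,\eps)\geq2^{\Omega(\min(n,\,\eps^{-1/C}))}
\]
for all large $n$ and all $\eps$ below an absolute constant.
\end{remark}

\subsection{Gross Substitutes}

Gross substitutes valuations are $\mathrm M^\natural$-concave functions $G:2^I\to\mathbb R$ \cite{FY03}, and they include matroid rank functions. We use the following standard facts, see \cite[Chapter 6]{Mur03} and \cite{Tar85}. If $G$ is $\mathrm M^\natural$-concave, then so is $A\mapsto G(A)-|A|$. A set which cannot be improved by adding, removing or exchanging one element maximizes an $\mathrm M^\natural$-concave function. The maximizers form a generalized matroid, so there are matroids $g,g'$ such that the maximizers are the sets which are independent in $g$ and spanning in $g'$.

\begin{cor}\label{cor:gs}
For all large $n$, an $n^{-C}$-tester for gross substitutes valuations makes at least $2^{c_0n}$ queries.
\end{cor}
\begin{proof}
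It suffices to show that for balanced $\mathbf x$, the function $z=z_{\mathbf x}$ is $n^{-C}$-far from every $\mathrm M^\natural$-concave $G$. Suppose they disagree on at most $n^{-C}2^n$ sets. By Lemma \ref{lem:values}(1), some $z$-independent set has no disagreement within distance $2$. It is a local maximizer of $G(A)-|A|$, so the maximum is $0$. Let $g,g'$ describe the maximizers.

Let $A$ be shallow, with no disagreement within distance $1$. If $A$ is $z$-independent, then it is a maximizer, and so is $g$-independent. If $A$ is $z$-dependent, then some $A-a$ is a maximizer and $A$ is not, so $A$ is spanning in $g'$ and therefore $g$-dependent. Thus $g$ has at most $(n+1)n^{-C}2^n$ wrong sets, contradicting Proposition \ref{prop:far}.
\end{proof}

\section{Products and Fixed Distance}\label{sec:products}

\subsection{Approximate Factorization}

Let $g$ be a matroid on an $n$-element set $I$. For distinct $a,b\in I$ and $A\subseteq I-a-b$, the second difference
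\[
g(A+a+b)-g(A+a)-g(A+b)+g(A)
\]
is $0$ or $-1$. Let $\theta_{ab}$ be the probability that it is nonzero for uniform $A$. This is the influence of $b$ on the marginal of $a$, which is a decreasing $\{0,1\}$-valued function. Such a function has total influence at most $\sqrt n$, see \cite[Chapter 2]{OD14}. Hence
\begin{equation}\label{eq:theta}
\sum_{a\neq b}\theta_{ab}\leq n^{3/2}.
\end{equation}
It follows that on a few randomly chosen blocks, $g$ behaves like a product. Let $I_1,\dots,I_t\subseteq I$ be disjoint sets of size $\nu$, where $t=\lfloor n/\nu\rfloor$. Let $A,A'$ be independent uniform subsets of $I$. For $J\subseteq\{1,\dots,t\}$, let $A^J$ agree with $A'$ on the blocks indexed by $J$, and with $A$ elsewhere.

\begin{lem}\label{lem:factor}
If $J$ is uniform among the $d$-element subsets, then with probability at least $1-4d^2\nu^2/\sqrt n$,
\[
g(A^J)-g(A)=\sum_{i\in J}\big(g(A^{\{i\}})-g(A)\big).
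\]
\end{lem}
\begin{proof}
Fix $J$, and for $i\in J$ let $J_i$ be the set of members of $J$ less than $i$. The difference of the two sides is
\[
\sum_{i\in J}\big(g(A^{J_i+i})-g(A^{J_i})-g(A^{\{i\}})+g(A)\big).
\]
Pass from $A$ to $A'$ one element at a time, both within the blocks of $J_i$ and within $I_i$. The $i$th summand then telescopes into one term for each pair $(a,b)$ with $a$ in a block of $J_i$ and $b\in I_i$. This term is zero, or is up to sign a second difference at $a,b$. The set at which the second difference is taken draws each element from a fixed one of $A,A'$, and so is uniform. Thus the term is nonzero with probability at most $\theta_{ab}$. Two given blocks both belong to a random $J$ with probability at most $(d/t)^2$. Now use \eqref{eq:theta} and $t\geq n/2\nu$.
\end{proof}

We shall combine this with the Kolmogorov-Rogozin inequality \cite{Rog61}: if $d$ independent integer random variables each take any given value with probability at most $1-\delta$, then their sum takes any given value with probability $O(1/\sqrt{d\delta})$.

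\begin{prop}\label{prop:amplify}
Let $z$ be a Boolean function on $\nu$ elements which is $\delta$-far from every function of the form $g_0+\kappa$, with $g_0$ a matroid and $\kappa\in\bZ$. Let $f$ be the product $(z|\cdots|z)$ on $I_1,\dots,I_t$, ignoring the remaining elements of $I$. Then for every matroid $g$ on $I$ and every $1\leq d\leq t$,
\[
\Pr\big[f(A)=g(A)\big]^2\leq O\big(1/\sqrt{d\delta}\,\big)+4d^2\nu^2/\sqrt n.
\]
\end{prop}
\begin{proof}
Let $h:=g-f$, and let $J$ be as in Lemma \ref{lem:factor}. Given $J$ and the part of $A$ outside the blocks of $J$, the sets $A$ and $A^J$ are independent with the same law. By Cauchy-Schwarz,
\[
\Pr[h(A)=0]^2\leq\Pr\big[h(A)=h(A^J)=0\big].
\]
The identity of Lemma \ref{lem:factor} always holds for $f$. So outside an event of probability $4d^2\nu^2/\sqrt n$, the equality $h(A)=h(A^J)$ implies $\sum_{i\in J}\xi_i=0$, where $\xi_i:=h(A^{\{i\}})-h(A)$. Given $A$ and $J$, the $\xi_i$ are independent. As a function of $A'\cap I_i$, the variable $\xi_i$ is a minor of $g$, minus $z$, plus an integer constant. So it takes each value with probability at most $1-\delta$, and the Kolmogorov-Rogozin inequality applies.
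\end{proof}

\subsection{Upper Bounds}

The same inequality \eqref{eq:theta} shows that rank functions are determined approximately by their low Fourier coefficients. This is the method of \cite{BT96} for monotone functions, and second differences were used in this way for submodular functions in \cite{FV15}. The passage from approximation to testing follows \cite{GGR98}.

\begin{prop}\label{prop:upper}
For all $n\geq2$ and $\eps\in(0,1)$, we have
\[
\qr(n,\eps)\leq n^{O(n^{3/4}/\sqrt\eps)}\qquad\text{and}\qquad \qi(n,\eps)\leq n^{O(\sqrt n/\eps)}.
\]
\end{prop}
\begin{proof}
For a matroid $g$, Parseval's identity gives $\theta_{ab}=16\sum_{B\ni a,b}\hat g(B)^2$. By \eqref{eq:theta},
\[
\sum_{|B|>d}\hat g(B)^2\leq\frac{n^{3/2}}{16d^2}\leq\frac\eps{64}\qquad\text{for}\quad d:=\lceil2n^{3/4}/\sqrt\eps\,\rceil.
\]
Round the coefficients with $|B|\leq d$ down to multiples of $\frac14\sqrt\eps\,(n+1)^{-d/2}$. Two matroids with the same rounded coefficients are within $\sqrt\eps/2$ in $L^2$. Being integer-valued, they differ on at most an $\eps/4$ fraction of sets. The coefficients are bounded by $n$, so choosing one matroid for each list of rounded coefficients that occurs gives a family $\mathcal N$ with $\log|\mathcal N|\leq n^{O(d)}$. Query $O(\eps^{-1}\log(2|\mathcal N|))$ uniform sets, and accept if some member of $\mathcal N$ disagrees with the input on at most an $\eps/2$ fraction of them. By the Chernoff bound, this is an $\eps$-tester.

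An independence oracle is a decreasing $\{0,1\}$-valued function, so its Fourier weight above degree $d$ is at most $\sqrt n/4d$. The same argument applies with $d:=\lceil16\sqrt n/\eps\rceil$.
\end{proof}

In particular, the exponential bounds of Theorem \ref{thm:main} are false for $\eps=n^{-o(1)}$, so a polynomially small distance is needed there.

\subsection{Rank Functions at Fixed Distance}

\begin{thm}\label{thm:fixed}
There is an absolute constant $c>0$ such that for each fixed $\eps\in(0,1)$ and all large $n$,
\[
2^{n^c}\leq\qr(n,\eps)\leq2^{O_\eps(n^{3/4}\log n)}.
\]
\end{thm}
\begin{proof}
The upper bound is Proposition \ref{prop:upper}. For the lower bound, put
\[
\nu:=\lfloor n^{1/(4C+9)}\rfloor,\qquad \delta:=\nu^{-C},\qquad d:=\nu^{C+1}.
\]
Construct $z=z_{\mathbf x}$ on $\nu$ elements, and let $f$ be its product over $I_1,\dots,I_t$ as in Proposition \ref{prop:amplify}. Under $\mathsf{Yes}$, the function $f$ is a matroid.

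Let $\mathbf x$ be balanced. We claim that $z$ is $\delta$-far from each $g_0+\kappa$. Otherwise, since $(\nu+1)\delta<1/5$, there is a $z$-independent set $A$ such that the two functions agree on $A$ and on every $A-a$. Each $A-a$ is also $z$-independent, so $g_0(A-a)=g_0(A)-1$ for all $a\in A$. Hence $A$ is $g_0$-independent, and $\kappa=0$. This contradicts Proposition \ref{prop:far}.

We have $d\leq t$, $d\delta=\nu$ and $d^2\nu^2/\sqrt n\leq\nu^{-1/2}$. So by Proposition \ref{prop:amplify}, $f$ agrees with each matroid on only an $O(\nu^{-1/4})$ fraction of sets, and is $\eps$-far for large $n$. Thus the acceptance probabilities of an $\eps$-tester on $f$ under $\mathsf{Yes}$ and $\mathsf{No}$ differ by at least $1/3-o(1)$. A query to $f$ is answered by at most $n$ queries to $z$, so Theorem \ref{thm:main} gives $\qr(n,\eps)\geq2^{c_0\nu}/n$. We may take $c=1/(4C+10)$.
\end{proof}

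\begin{thebibliography}{GGR98}

\bibitem[AA23]{AA23} M. Aguiar and F. Ardila. Hopf monoids and generalized permutahedra. \emph{Mem. Amer. Math. Soc.} 289(1437), 2023.

\bibitem[BB17]{BB17} E. Blais and A. Bommireddi. Testing submodularity and other properties of valuation functions. In \emph{ITCS}, 2017. arXiv:1611.07879.

\bibitem[BdM08]{BdM08} J. Bonin and A. de Mier. The lattice of cyclic flats of a matroid. \emph{Ann. Comb.} 12, 2008.

\bibitem[Ben65]{Ben65} V. E. Bene\v{s}. \emph{Mathematical Theory of Connecting Networks and Telephone Traffic}. Academic Press, 1965.

\bibitem[BHR05]{BHR05} E. Ben-Sasson, P. Harsha, and S. Raskhodnikova. Some 3CNF properties are hard to test. \emph{SIAM J. Comput.} 35, 2005.

\bibitem[BT96]{BT96} N. Bshouty and C. Tamon. On the Fourier spectrum of monotone functions. \emph{J. ACM} 43, 1996.

\bibitem[BY13]{BY13} A. Bhattacharyya and Y. Yoshida. An algebraic characterization of testable Boolean CSPs. In \emph{ICALP}, 2013.

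\bibitem[Cra65]{Cra65} H. Crapo. Single-element extensions of matroids. \emph{J. Res. Nat. Bur. Standards} 69B, 1965.

\bibitem[Dow73]{Dow73} T. A. Dowling. A class of geometric lattices based on finite groups. \emph{J. Combin. Theory Ser. B} 14, 1973.

\bibitem[FV15]{FV15} V. Feldman and J. Vondr\'ak. Tight bounds on low-degree spectral concentration of submodular and XOS functions. In \emph{FOCS}, 2015.

\bibitem[FY03]{FY03} S. Fujishige and Z. Yang. A note on Kelso and Crawford's gross substitutes condition. \emph{Math. Oper. Res.} 28, 2003.

\bibitem[GGR98]{GGR98} O. Goldreich, S. Goldwasser, and D. Ron. Property testing and its connection to learning and approximation. \emph{J. ACM} 45, 1998.

\bibitem[JK82]{JK82} P. M. Jensen and B. Korte. Complexity of matroid property algorithms. \emph{SIAM J. Comput.} 11, 1982.

\bibitem[Mur03]{Mur03} K. Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.

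\bibitem[Nor22]{Nor22} W. Norledge. Braid arrangement bimonoids and the toric variety of the permutohedron. arXiv preprint, December 2022.

\bibitem[O'D14]{OD14} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem[Oxl11]{Oxl11} J. Oxley. \emph{Matroid Theory}, second edition. Oxford University Press, 2011.

\bibitem[PRR03]{PRR03} M. Parnas, D. Ron, and R. Rubinfeld. On testing convexity and submodularity. \emph{SIAM J. Comput.} 32, 2003.

\bibitem[PY26]{PY26} D. Palit and Y. Yoshida. Submodularity is barely testable. arXiv:2611.02374, 2026.

\bibitem[Rog61]{Rog61} B. A. Rogozin. An estimate for concentration functions. \emph{Theory Probab. Appl.} 6, 1961.

\bibitem[RY13]{RY13} S. Raskhodnikova and G. Yaroslavtsev. Learning pseudo-Boolean $k$-DNF and submodular functions. In \emph{SODA}, 2013.

\bibitem[Sch94]{Sch94} W. Schmitt. Incidence Hopf algebras. \emph{J. Pure Appl. Algebra} 96, 1994.

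\bibitem[SS96]{SS96} M. Sipser and D. Spielman. Expander codes. \emph{IEEE Trans. Inform. Theory} 42, 1996.

\bibitem[SV14]{SV14} C. Seshadhri and J. Vondr\'ak. Is submodularity testable? \emph{Algorithmica} 69, 2014. arXiv:1008.0831.

\bibitem[Tar85]{Tar85} \'E. Tardos. Generalized matroids and supermodular colourings. In \emph{Matroid Theory (Szeged, 1982)}, North-Holland, 1985.

\end{thebibliography}

\end{document}
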